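\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}
\title[Interpolation and Quantum Schubert Calculus]{Interpolation and Generalised Quantum Schubert Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorbounov and Korff defined a ring by one functional relation and showed that it specialises to the equivariant quantum cohomology, the quantum K-theory and the equivariant K-theory of the Grassmannian. We give a short proof of their theorem, which also covers equivariant quantum K-theory and identifies the Schubert basis. The functional relation follows by interpolation from a single product of two Schubert classes, and Cramer's rule shows that there are no further relations.
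\end{abstract}

\maketitle

\section{Introduction}

The quantum cohomology of the Grassmannian has a presentation, due to Witten \cite{Witten} and Siebert and Tian \cite{ST}, whose proof needs very little geometry. For reasons of degree only one classical relation is deformed, and the deformation is found by counting one line. The equivariant version goes back to Givental and Kim \cite{GiK}, and Mihalcea \cite{Mihalcea} wrote it in terms of special Schubert classes. The quantum K-theory of Givental \cite{Givental} and Lee \cite{Lee} is not graded, so the degree argument is not available there.

Gorbounov and Korff \cite{GK} found a presentation which covers both theories. It is the functional relation between the transfer matrices of two five-vertex models. To connect it with geometry they diagonalise these matrices by the Bethe ansatz, and compare the outcome with Mihalcea's quantum Chevalley rule, with the quantum Pieri rule of Buch and Mihalcea \cite{BM}, and with localisation. The case of equivariant quantum K-theory, which they conjectured, was deduced from a Chevalley formula in \cite{BCMP18}.

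A route which avoids the Bethe ansatz has since been found. Gu, Mihalcea, Sharpe and Zou \cite{GMSZ} derive quantum Whitney relations from the ``quantum equals classical'' theorem of \cite{BM} and the Borel--Weil--Bott theorem. Huq-Kuruvilla \cite{HK} obtains them instead from twisted quantum K-rings. That these relations suffice is shown by a Nakayama argument over power series in $q$, starting from the classical presentation \cite{GMSZ,GMSXZZ}. Their equivalence with the functional relation is proved in \cite[Sec.~11]{GKM}.

In this article we return to the count of one line. The equivariant parameters take over the role of the grading: they supply enough values of the spectral variable to determine the functional relation.

\subsection{Statement of results}

Let $X=\Gr_{n,N}$ be the variety of $n$-dimensional subspaces of $\C^N$, where $0<n<N$.\footnote{For $n=0,N$ the Grassmannian is a point and has no quantum parameter. At $q=0$ the relation \eqref{rel} then just says that all generators vanish.} Put $k=N-n$ and let $\T\subset GL(N)$ be the diagonal torus, with characters $e^{\varepsilon_1},\dots,e^{\varepsilon_N}$. We write
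\[
x\oplus y=x+y+\beta xy,\qquad x\ominus y=\frac{x-y}{1+\beta y},\qquad \ominus x=0\ominus x,\qquad (x|t)^r=\prod_{i=1}^r(x\oplus t_i).
\]
Set $u_j=1+\beta t_j$ and $R=\Z[\beta,t_1,\dots,t_N,u_1^{-1},\dots,u_N^{-1}]$. Over the polynomial ring $\cP=R[q][e_1,\dots,e_n,h_1,\dots,h_k]$ form
\begin{equation}\label{eh}
e(x)=\sum_{r=0}^n(e_r+\beta e_{r+1})(x|t)^{n-r},\qquad
h(x)=\sum_{r=0}^k(h_r+\beta h_{r+1})\prod_{l=n+r+1}^N(x\ominus t_l),
\end{equation}
where $e_0=h_0=1$ and $e_{n+1}=h_{k+1}=0$. The ring $qh_n^*$ of \cite{GK} is the quotient of $\cP$ by the coefficients of the powers of $x$ in
\begin{equation}\label{rel}
h(x)e(\ominus x)=(1+\beta h_1)\prod_{i=1}^n(t_i\ominus x)\prod_{l=n+1}^N(x\ominus t_l)+q .
\end{equation}

The formal factorisation $e(x)=\prod_{i=1}^n(x\oplus\xi_i)$ identifies $R[e_1,\dots,e_n]$ with the symmetric polynomials in $\xi_1,\dots,\xi_n$; see Lemma \ref{lem:gen}. In this way $\cP$ contains the factorial Grothendieck polynomials \cite{McNamara,IN}, which we take to be defined by
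\begin{equation}\label{G}
G_\lambda=\frac{\det\left[(\xi_j|\ominus t)^{\lambda_i+n-i}(1+\beta\xi_j)^{i-1}\right]_{1\le i,j\le n}}{\prod_{i<j}(\xi_i-\xi_j)} .
\end{equation}

The following is \cite[Thm 1.1]{GK} together with \cite[Conj.~1.2]{GK}, which is part (iv). For $\beta=-1$ we identify $R/\langle\beta+1\rangle$ with $K_\T(\mathrm{pt})$ through $t_j=1-e^{\varepsilon_{N+1-j}}$.

\begin{theorem}\label{thm:main}
There are isomorphisms of algebras
\begin{itemize}
\item[(i)] $qh_n^*/\langle\beta\rangle\cong QH_\T^*(X)$, in the presentation of \cite[Thm 1.1]{Mihalcea};
\item[(ii)] $qh_n^*/\langle\beta+1,t_1,\dots,t_N\rangle\cong QK(X)$;
\item[(iii)] $qh_n^*/\langle\beta+1,q\rangle\cong K_\T(X)$;
\item[(iv)] $qh_n^*/\langle\beta+1\rangle\cong QK_\T(X)$.
\end{itemize}
Each of them sends $G_\lambda$, for $\lambda\subset(k^n)$, to the Schubert class $[X_\lambda]$. It sends $e_r$ to $[X_{(1^r)}]$ and $h_r$ to $[X_{(r)}]$.
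\end{theorem}

\begin{remark}
We work over $R[q]$, the smallest ring over which \eqref{rel} makes sense. The quantum rings in the theorem accordingly consist of polynomials in $q$. That these are closed under the quantum K-product is known \cite{BM,BCMP13}, and is proved again below. In \cite{GK} power series in $q$ and further denominators are allowed. The theorem over such coefficients follows by extension of scalars.
\end{remark}

The proof treats $\beta=0$ and $\beta=-1$ together and has three steps.
\begin{enumerate}
\item At $x=t_j$ the relation \eqref{rel} reads $h(t_j)e(\ominus t_j)=q$. The two factors are the classes of the subspaces containing the $j$th axis, and of those contained in the complementary coordinate hyperplane. We compute their quantum product directly and recover \eqref{rel} by interpolation.
\item The relation is linear in the $h_r$. Cramer's rule then shows that $qh_n^*$ is spanned by $\binom Nn$ elements.
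\item The method of the first step also writes the class of a point as a quantum product. Divided differences give the other Schubert classes.
\end{enumerate}
No Pieri or Chevalley rule, no ``quantum equals classical'' theorem and no presentation of the classical rings is assumed. From geometry we need only the general facts listed in Section \ref{sec:facts}. The lattice models of \cite{GK} play no part.

Several ingredients have earlier sources. The identity $h(t_j)e(\ominus t_j)=q$ is recorded in \cite{GK} as a consequence of \eqref{rel}, and in \cite{GKM} the $h(t_j)$ appear as translations in an extended affine Weyl group. The two products we compute are instances of the Seidel product formula \cite{CMP,LLSY,BCP1,BCP2,IKN}. Our proof of them uses Buch's kernel of a curve \cite{Buch}, Koll\'ar's theorem in the manner of \cite{BM}, and the local triviality of equivariant maps in the manner of \cite{BCMP13}. Quantum Schubert classes are generated from the point class by divided differences in \cite{MNS,GKM,AHMOX}. The second step is a case of the classical Dedekind--Mertens lemma; see e.g.\ \cite{BG}. What we believe to be new is that $h(t_j)e(\ominus t_j)=q$ implies the whole functional relation, and that the Dedekind--Mertens lemma replaces the Nakayama argument.

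\subsection{Outline of the article}

\begin{description}
\item[Section 2] We fix conventions, state the facts that we quote, and rewrite \eqref{rel} as an identity of polynomials.
\item[Section 3] We compute two quantum products from the definition.
\item[Section 4] We prove that \eqref{rel} holds in the quantum rings and find a spanning set of $qh_n^*$.
\item[Section 5] We identify the Schubert classes and prove Theorem \ref{thm:main}.
\end{description}

\section{Preliminaries}

In all geometric statements either $\beta=0$ and $A=H_\T^*(X)$, or $\beta=-1$ and $A=K_\T(X)$. The corresponding specialisation of $R$ is denoted by $\Lambda$. It is the coefficient ring of $A$ and is an integral domain. For a $\T$-stable subvariety $Y$, the symbol $[Y]$ means the fundamental class in the first case and the class of $\cO_Y$ in the second.

\subsection{Chern classes and Schubert classes}

In K-theory we put $c_1(L)=1-[L^*]$ for a line bundle $L$. Then $c_1(L\otimes L')=c_1(L)\oplus c_1(L')$ in both theories. Since $x\oplus y=x+(1+\beta x)y$, the splitting principle gives, for $E$ of rank $m$ and $x=c_1(L)$,
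\begin{equation}\label{chern}
c_m(E\otimes L)=\sum_{r=0}^m c_r(E)\,x^{m-r}(1+\beta x)^r,\qquad
1+\beta c_1(\det E)=\sum_{r=0}^m\beta^rc_r(E).
\end{equation}
On a Cohen--Macaulay variety, if the zero scheme of an invariant section of $E$ has codimension $m$, then its class is $c_m(E)$.

Write $\C^N=L_1\oplus\dots\oplus L_N$, where $L_j$ is the axis with character $e^{\varepsilon_{N+1-j}}$, and identify $t_j$ with $c_1(L_j^*)$. Put $H_j=\bigoplus_{i\ne j}L_i$ and $F^j=\bigoplus_{i>j}L_i$. The Schubert varieties are
\[
X_\lambda=\{V\in X\mid \dim(V\cap F^{\lambda_i+n-i})\ge i\text{ for }1\le i\le n\},\qquad\lambda\subset(k^n).
\]
Their $\binom Nn$ classes form a $\Lambda$-basis of $A$.

Let $0\to\cS\to\C^N\to\cQ\to0$ be the tautological sequence on $X$. For a subspace $U\subset\C^N$ set
\[
X(U)=\{V\in X\mid V\subset U\text{ or }V\supset U\}.
\]
This smaller Grassmannian is the zero scheme of the natural section of $\Hom(\cS,\C^N/U)$ if $\dim U\ge n$, and of $\Hom(U,\cQ)$ if $\dim U\le n$. In particular $[X(\C^N)]=1$ and
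\begin{equation}\label{euler}
[X(H_j)]=c_n(\cS^*\otimes L_j),\qquad [X(L_j)]=c_k(\cQ\otimes L_j^*).
\end{equation}

\subsection{The quantum product}\label{sec:facts}

Let $M_d=\overline{M}_{0,3}(X,d)$ be the space of three-pointed stable maps of genus zero and degree $d$, with evaluation maps $\ev_1,\ev_2,\ev_3$. For $\sigma,\tau\in A$ put
\[
\sigma\odot_d\tau=\ev_{3*}\bigl(\ev_1^*\sigma\cdot\ev_2^*\tau\cdot[M_d]\bigr),\qquad
\sigma\odot\tau=\sum_{d\ge0}q^d\,\sigma\odot_d\tau ,
\]
and extend $\odot$ bilinearly to $A[\![q]\!]$. As $M_0=X$, the map $\sigma\mapsto\sigma\odot1$ is the identity modulo $q$, hence bijective. The quantum product $\star$ is defined by
\begin{equation}\label{star}
(\sigma\star\tau)\odot1=\sigma\odot\tau .
\end{equation}
In cohomology $\sigma\odot1=\sigma$, so this is the usual definition. In K-theory, pairing \eqref{star} with a third class gives Givental's definition through the quantum metric; compare \cite[Sec.~2]{BCMP18}. In both cases $(A[\![q]\!],\star)$ is a commutative, associative $\Lambda[\![q]\!]$-algebra with unit $1$ \cite{GiK,Givental,Lee}.

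We quote three facts.
\begin{itemize}
\item[(F1)] $M_d$ is a projective variety of dimension $\dim X+Nd$ with finite quotient singularities \cite{FP}. Hence it is Cohen--Macaulay and has rational singularities. It is irreducible and rational \cite{KP}.
\item[(F2)] Schubert varieties have rational singularities \cite[Sec.~3.4]{BK}.
\item[(F3)] Let $f:Z\to Y$ be a surjective equivariant morphism of irreducible projective $\T$-varieties with rational singularities, whose general fibre is irreducible and unirational. Then, with the convention $0^0=1$,
\[
f_*[Z]=(-\beta)^{\dim Z-\dim Y}[Y].
\]
\end{itemize}
For $\beta=0$, (F3) is the definition of push-forward. For $\beta=-1$ it is Koll\'ar's theorem \cite[Thm 7.1]{Kollar} applied to a resolution of $Z$, as in \cite[Thm 3.1]{BM}. Indeed, the general fibre of the resolution over $Y$ is smooth, connected and unirational, so its structure sheaf has no higher cohomology.

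\subsection{A change of generators}

\begin{lemma}\label{lem:gen}
There are free generators $a_1,\dots,a_n$ of $R[e_1,\dots,e_n]$ and $b_1,\dots,b_k$ of $R[h_1,\dots,h_k]$ such that, with $a_0=b_0=1$,
\begin{equation}\label{ab}
e(x)=\sum_{r=0}^na_rx^{n-r}(1+\beta x)^r,\qquad h(x)=\sum_{r=0}^kb_rx^{k-r}(1+\beta x)^r .
\end{equation}
Put $b(x)=\sum_r(-1)^rb_rx^{k-r}$ and $c=\sum_r\beta^rb_r$. Then \eqref{rel} is equivalent to
\begin{equation}\label{poly}
b(x)e(x)=c\,(x|t)^N+(-1)^kq(1+\beta x)^k .
\end{equation}
\end{lemma}

Thus $a_r$ is the $r$th elementary symmetric polynomial in the $\xi_i$.

\begin{proof}
Collecting terms in \eqref{eh} with the help of $1+\beta(x\oplus y)=(1+\beta x)(1+\beta y)$ gives
\begin{equation}\label{collected}
\begin{split}
e(x)&=(x|t)^n+(1+\beta x)\sum_{r=1}^ne_r\,u_{n+1-r}(x|t)^{n-r},\\
h(x)&=\prod_{l>n}(x\ominus t_l)+(1+\beta x)\sum_{r=1}^kh_r\,u_{n+r}^{-1}\prod_{l>n+r}(x\ominus t_l).
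\end{split}
\end{equation}
We have $(x|t)^n\equiv x^n$ modulo $1+\beta x$. By triangularity, each of the families $u_{n+1-r}(x|t)^{n-r}$ and $x^{n-r}(1+\beta x)^{r-1}$, $1\le r\le n$, is an $R$-basis of the polynomials of degree less than $n$. So the $a_r$ exist and are related to the $e_r$ by an invertible affine substitution. The same argument applies to $h(x)$.

By \eqref{ab} we have $b(x)=(-1)^k(1+\beta x)^kh(\ominus x)$. Comparing the coefficients of $x^k$ in \eqref{eh} and \eqref{ab} gives $c=(1+\beta h_1)/(u_{n+1}\cdots u_N)$. Now replace $x$ by $\ominus x$ in \eqref{rel} and multiply by $(-1)^k(1+\beta x)^k$. Both operations are invertible on power series in $x$. Since $-(1+\beta x)\bigl((\ominus x)\ominus t_l\bigr)=(x\oplus t_l)/u_l$, the result is \eqref{poly}.
\end{proof}

\section{Two quantum products}

This section contains all the Gromov--Witten theory that we need. We first show that $[X(U_1)]\odot_d[X(U_2)]$ can be read off from the set swept out by the curves of degree $d$ which meet $X(U_1)$ and $X(U_2)$. The reason is that three subspaces have a normal form over any field.

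\subsection{Triples of subspaces}

\begin{lemma}\label{lem:triple}
Let $K$ be a field and let $U_1,U_2,V\subset K^N$ be subspaces with $U_1+U_2=K^N$. There is a basis of $K^N$ which contains bases of $U_1$ and $U_2$, and in which $V$ is spanned by vectors with coordinates $0$ and $1$.
\end{lemma}

\begin{proof}
Put $W=U_1\cap U_2$. Extend a basis of $V\cap W$ separately to bases of $W$, $V\cap U_1$ and $V\cap U_2$. This gives bases of $W+(V\cap U_1)$ and $W+(V\cap U_2)$. Let $v_1,\dots,v_m$ be a basis of a complement of $(V\cap U_1)+(V\cap U_2)$ in $V$, and write $v_l=v_l'+v_l''$ with $v_l'\in U_1$ and $v_l''\in U_2$.

Suppose that $\sum z_lv_l'=w+v$ with $w\in W$ and $v\in V\cap U_1$. Then $\sum z_lv_l-v$ lies in $V\cap U_2$, so all $z_l$ vanish. We may therefore add the $v_l'$ to our basis of $W+(V\cap U_1)$ and extend the result to a basis of $U_1$. Do the same for $U_2$ with the $v_l''$. These two bases share a basis of $W$, and their union has the required properties.
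\end{proof}

\subsection{Curves meeting two sub-Grassmannians}

Let $U_1,U_2$ be coordinate subspaces with $U_1+U_2=\C^N$, and put
\[
Z=\ev_1^{-1}X(U_1)\cap\ev_2^{-1}X(U_2)\subset M_d,\qquad Y_d(U_1,U_2)=\ev_3(Z)\subset X .
\]

\begin{proposition}\label{prop:push}
If $Y=Y_d(U_1,U_2)$ is a Schubert variety, then
\[
[X(U_1)]\odot_d[X(U_2)]=(-\beta)^{\delta}[Y],
\]
where $\delta=Nd+\codim Y-\codim X(U_1)-\codim X(U_2)$.
\end{proposition}

\begin{proof}
We use the following observation twice. Let $f:E\to B$ be equivariant for an algebraic group $G$, with $B$ irreducible and $K=\C(B)$. Suppose that the generic point of $B$ equals $g\cdot y_0$ for some $g\in G(K)$ and $y_0\in B(\C)$. Then $g$ is a morphism $O\to G$ on a dense open set $O\subset B$, with $y=g(y)y_0$. Hence $(y,z)\mapsto g(y)z$ is an isomorphism
\begin{equation}\label{trivial}
O\times f^{-1}(y_0)\cong f^{-1}(O).
\end{equation}

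First let $B$ be the product of two Grassmannians which contains $y_0=(U_1,U_2)$. Take $G=GL(N)$ and
\[
E=\{(\varphi,U_1',U_2')\in M_d\times B\mid \ev_i(\varphi)\in X(U_i')\text{ for }i=1,2\}.
\]
This is a Zariski locally trivial bundle over $M_d$ whose fibre is a product of two Grassmannians. By (F1) it is irreducible and rational, with rational singularities. Its codimension in $M_d\times B$ is $\codim X(U_1)+\codim X(U_2)$. Its fibre over $y_0$ is the scheme $Z$, which is not empty. Lemma \ref{lem:triple} with $V=0$ provides $g$, so $O\times Z$ is isomorphic to an open subset of $E$. As $O$ is smooth, $Z$ is an irreducible unirational variety with rational singularities, of codimension $\codim X(U_1)+\codim X(U_2)$ in $M_d$. It is the zero scheme of a section of a bundle of that rank. Therefore
\[
[X(U_1)]\odot_d[X(U_2)]=\ev_{3*}[Z],\qquad \dim Z-\dim Y=\delta .
\]

Next let $f$ be $\ev_3:Z\to Y$, and let $G$ be the stabiliser of $(U_1,U_2)$. The generic point of $Y$ is a subspace $V\subset K^N$, where $K=\C(Y)$. Both the standard basis and the basis of Lemma \ref{lem:triple} contain bases of $U_1\otimes K$ and $U_2\otimes K$. After reordering they differ by some $g\in G(K)$, and $g^{-1}V$ is defined over $\C$. By \eqref{trivial} the general fibre of $f$ is the image of an open subset of $Z$, so it is irreducible and unirational. Now apply (F2) and (F3).
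\end{proof}

\subsection{The products}

A line in $X$ consists of the $n$-planes between two nested subspaces of dimensions $n-1$ and $n+1$. Any three points on a tree of at most $d$ lines are the evaluations of an element of $M_d$. To see this, attach further lines to reach degree $d$, and insert contracted components where special points collide.

\begin{proposition}\label{prop:products}
In $(A[\![q]\!],\star)$ we have
\begin{align}
[X(L_j)]\star[X(H_j)]&=q, &&1\le j\le N,\label{prodA}\\
[X(F^{j-1})]\star[X(H_j)]&=[X(F^j)], &&1\le j\le k.\label{prodB}
\end{align}
\end{proposition}

\begin{proof}
The varieties $X(L_j)$ and $X(H_j)$ are disjoint, so $[X(L_j)]\odot_0[X(H_j)]=0$. If $V$ lies in neither, the line of $n$-planes between $V\cap H_j$ and $V+L_j$ passes through
\[
V,\qquad (V\cap H_j)+L_j\in X(L_j),\qquad (V+L_j)\cap H_j\in X(H_j).
\]
So for $d\ge1$ the closed set $Y_d(L_j,H_j)$ is all of $X$. The same is true of $Y_{d-1}(\C^N,\C^N)$. The codimensions of $X(L_j)$ and $X(H_j)$ add up to $N$, so Proposition \ref{prop:push} gives $[X(L_j)]\odot_d[X(H_j)]=1\odot_{d-1}1$. Thus $[X(L_j)]\odot[X(H_j)]=q\odot1$, which is \eqref{prodA} by \eqref{star}.

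Now let $(U_1,U_2)$ be either $(F^{j-1},H_j)$ or $(F^j,\C^N)$. In both cases $U_1\cap U_2=F^j$ has dimension at least $n$, and the codimensions of the $X(U_i)$ add up to $nj$. We claim that in both cases $Y_d(U_1,U_2)$ is the Schubert variety
\[
\{V\in X\mid\dim(V\cap F^j)\ge n-d\}.
\]
For a stable map $\varphi:C\to X$ of degree $d$, the space $\bigcap_{p\in C}\varphi(p)=H^0(C,\varphi^*\cS)$ has dimension at least $n-d$ by Riemann--Roch. If $\varphi\in Z$, this space lies in $\ev_3(\varphi)\cap U_1\cap U_2$. This proves one inclusion. Conversely, let $\dim(V\cap F^j)\ge n-d$ and choose an $n$-plane $V_0$ between $V\cap F^j$ and $F^j$. Exchanging one basis vector at a time joins $V$ to $V_0\in X(U_1)\cap X(U_2)$ by at most $d$ lines. This proves the claim. Proposition \ref{prop:push} now gives $[X(F^{j-1})]\odot[X(H_j)]=[X(F^j)]\odot1$, which is \eqref{prodB}.
\end{proof}

\section{The functional relation}

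\subsection{Interpolation}

Define a homomorphism of $R[q]$-algebras
\[
\Phi:\cP\to(A[\![q]\!],\star),\qquad a_r\mapsto c_r(\cS^*),\quad b_r\mapsto c_r(\cQ).
\]
The elements $e(\ominus t_j)$ and $h(t_j)$ are $R$-linear combinations of the $a_r$ and of the $b_r$, so no quantum product enters their images. By \eqref{ab}, \eqref{chern} and \eqref{euler},
\begin{equation}\label{values}
\Phi(e(\ominus t_j))=[X(H_j)],\qquad\Phi(h(t_j))=[X(L_j)].
\end{equation}

\begin{proposition}\label{prop:rel}
The map $\Phi$ factors through $qh_n^*$.
\end{proposition}

\begin{proof}
Let $D(x)$ be the image under $\Phi$ of the left side of \eqref{poly} minus the right side. It has degree at most $N$. By \eqref{chern} its coefficient of $x^N$ is
\[
\bigl(1+\beta c_1(\det\cS^*)\bigr)-u_1\cdots u_N\bigl(1+\beta c_1(\det\cQ)\bigr).
\]
This vanishes because $\det\cS^*=\det\cQ\otimes L_1^*\otimes\dots\otimes L_N^*$. Next, $b(\ominus t_j)=(-u_j)^{-k}h(t_j)$, so \eqref{values} and \eqref{prodA} give
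\[
D(\ominus t_j)=(-u_j)^{-k}\bigl([X(L_j)]\star[X(H_j)]-q\bigr)=0,\qquad 1\le j\le N .
\]
Thus $D$ has degree less than $N$ and vanishes at $N$ distinct elements of $\Lambda$. Its coefficients lie in a torsion-free $\Lambda$-module, so $D=0$.
\end{proof}

\subsection{A spanning set}

\begin{proposition}\label{prop:span}
The $R[q]$-module $qh_n^*$ is spanned by the $\binom Nn$ monomials of degree at most $k$ in $a_1,\dots,a_n$.
\end{proposition}

\begin{proof}
Let $W\subset qh_n^*$ be the $R[q]$-span of $1,a_1,\dots,a_n$, and let $W^k$ be the span of the products of $k$ elements of $W$. We must show that $W^k=qh_n^*$. By \eqref{poly}, $e(x)$ is the quotient of a polynomial over $R[q][b_1,\dots,b_k]$ by the monic polynomial $b(x)$. Hence the $b_j$ generate the algebra $qh_n^*$. As $1\in W^k$, it suffices to prove that $b_jW^k\subset W^k$.

Write $e(x)=\sum_r\gamma_rx^{n-r}$, with $\gamma_r=0$ unless $0\le r\le n$. By \eqref{ab} the $\gamma_r$ are related to $a_0,\dots,a_n$ by a unitriangular matrix, so they span $W$. The coefficient of $x^N$ in \eqref{poly} gives $c\,u_1\cdots u_N=\gamma_0$, whence $c\in W$. So by \eqref{poly} all coefficients of $(b(x)-x^k)e(x)$ lie in $W$. That is,
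\begin{equation}\label{system}
\sum_{j=1}^k\gamma_{m-j}\,(-1)^jb_j\in W,\qquad 1\le m\le N .
\end{equation}

Given $0\le\mu_1\le\dots\le\mu_k\le n$, take the $k$ equations \eqref{system} with $m=\mu_i+i$. Their determinant is $\Delta_\mu=\det[\gamma_{\mu_i+i-j}]_{1\le i,j\le k}$. By Cramer's rule $\pm b_j\Delta_\mu$ is a $k\times k$ determinant with entries in $W$, so $b_j\Delta_\mu\in W^k$.

It remains to see that the $\Delta_\mu$ span $W^k$. The diagonal term of $\Delta_\mu$ is $\gamma_{\mu_1}\cdots\gamma_{\mu_k}$. Every other term is $\pm\gamma_{\nu_1}\cdots\gamma_{\nu_k}$, where $\nu_i=\mu_i+i-w(i)$ for a permutation $w\ne1$. The numbers $\mu_i+i$ increase strictly, so $\sum\nu_i^2>\sum\mu_i^2$ by the rearrangement inequality. By descending induction on $\sum\mu_i^2$, every product $\gamma_{\mu_1}\cdots\gamma_{\mu_k}$ is an integer combination of these determinants.
\end{proof}

\section{Schubert classes and Grothendieck polynomials}

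\subsection{Divided difference operators}

Let $s_j$ act on $\cP$ by exchanging $t_j$ and $t_{j+1}$ and fixing $q$ and all $a_r,b_r$. Let it act on $A[\![q]\!]$ through the permutation matrix which exchanges $L_j$ and $L_{j+1}$. This action also exchanges $t_j$ and $t_{j+1}$, and it fixes the Chern classes of $\cS^*$ and $\cQ$. It preserves $\star$, since the evaluation maps are $GL(N)$-equivariant. Hence $\Phi$ commutes with $s_j$. In either ring we write $g=\pi_jf$ if
\begin{equation}\label{pi}
(t_{j+1}-t_j)\,g=u_jf-u_{j+1}\,s_jf .
\end{equation}
This determines $g$, and $g=\pi_jf$ implies $\Phi(g)=\pi_j\Phi(f)$. The next lemma is classical; compare \cite{KK,MNS}.

\begin{lemma}\label{lem:pi}
Let the partition $\mu$ be obtained from $\lambda\subset(k^n)$ by removing a box from row $i$, and put $j=\lambda_i+n-i$. Then $G_\mu=\pi_jG_\lambda$ and $[X_\mu]=\pi_j[X_\lambda]$.
\end{lemma}

\begin{proof}
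Both statements come from the identity
\begin{equation}\label{P1}
u_j(\xi\ominus t_j)-u_{j+1}(\xi\ominus t_{j+1})=t_{j+1}-t_j .
\end{equation}
It shows that $\pi_j(\xi|\ominus t)^j=(\xi|\ominus t)^{j-1}$. All rows of the determinant \eqref{G} other than the $i$th are fixed by $s_j$, so $G_\mu=\pi_jG_\lambda$.

In the definition of $X_\lambda$, replace $F^j$ by a subspace $F$ moving in the pencil $F^{j+1}\subset F\subset F^{j-1}$. This gives a locally trivial family over $\mathbb{P}^1=\mathbb{P}(L_j\oplus L_{j+1})$. Its total space maps birationally onto $X_\mu$, because a general $V\in X_\mu$ determines $F=F^{j+1}+(V\cap F^{j-1})$. The fibres over the two fixed points are $X_\lambda$ and $s_jX_\lambda$. These points have the classes $\xi\ominus t_j$ and $\xi\ominus t_{j+1}$, where $\xi=c_1(\cO_{\mathbb{P}^1}(1))$. Pull \eqref{P1} back to the total space and push it forward to $X$, using (F2) and (F3).
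\end{proof}

\subsection{The quantum Giambelli formula}

\begin{proposition}\label{prop:giambelli}
We have $\Phi(G_\lambda)=[X_\lambda]$ for all $\lambda\subset(k^n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pi} it suffices to treat $\lambda=(k^n)$. Take the factor $(\xi_j|\ominus t)^k$ out of the $j$th column in \eqref{G}. Since $\xi\ominus t=\xi+(1+\beta\xi)(\ominus t)$, unitriangular row operations turn what remains into
\[
\det\left[\xi_j^{n-i}(1+\beta\xi_j)^{i-1}\right]=\prod_{i<j}\bigl(\xi_i(1+\beta\xi_j)-\xi_j(1+\beta\xi_i)\bigr)=\prod_{i<j}(\xi_i-\xi_j).
\]
Hence
\begin{equation}\label{top}
G_{(k^n)}=e(\ominus t_1)\cdots e(\ominus t_k).
\end{equation}
By \eqref{values} and \eqref{prodB} its image is $[X(H_1)]\star\dots\star[X(H_k)]=[X(F^k)]=[X_{(k^n)}]$.
\end{proof}

\subsection{Proof of the isomorphisms}

We can now prove Theorem \ref{thm:main}, apart from the statements about the generators $e_r,h_r$, which are treated in Section \ref{sec:special}.

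Let $m_1,\dots,m_p$, with $p=\binom Nn$, be the monomials of Proposition \ref{prop:span}. For $\lambda\subset(k^n)$ the symmetric polynomial \eqref{G} has degree at most $k$ in each $\xi_j$. It is therefore a polynomial of degree at most $k$ in the elementary symmetric polynomials $a_r$. After specialising $\beta$ we obtain
\[
G_\lambda=\sum_{i=1}^pC_{\lambda i}\,m_i
\]
with a square matrix $C$ over $\Lambda$. Apply $\Phi$, set $q=0$ and expand in the Schubert basis. Proposition \ref{prop:giambelli} shows that $C$ has a right inverse over $\Lambda$, so it is invertible. By Proposition \ref{prop:span} the $G_\lambda$ therefore span $qh_n^*\otimes_R\Lambda$ over $\Lambda[q]$. Their images form a $\Lambda[q]$-basis of $A[q]$. Hence the algebra homomorphism
\[
qh_n^*\otimes_R\Lambda\longrightarrow(A[\![q]\!],\star)
\]
of Proposition \ref{prop:rel} is injective with image $A[q]$.

This gives the isomorphisms (i) and (iv). Modulo $q$ the product $\star$ is the ordinary one, so (iv) implies (iii). Forgetting the torus action sets all $t_j=0$, preserves Schubert classes and commutes with the operations in \eqref{star}. So (iv) also implies (ii).\qed

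\begin{example}
Let $X=\Gr_{1,3}=\mathbb{P}^2$ and $\xi=a_1$. The three coordinate lines have the classes $\xi\ominus t_j$. By \eqref{prodB} the first two multiply to the class of their common point, and by \eqref{prodA} this point times the third line is $q$. So the ring is
\[
\Lambda[q][\xi]/\langle(\xi\ominus t_1)(\xi\ominus t_2)(\xi\ominus t_3)-q\rangle,
\]
with $G_1=\xi\ominus t_1$ and $G_2=(\xi\ominus t_1)(\xi\ominus t_2)$. From $\xi\ominus t_1=(t_j\ominus t_1)+\frac{u_j}{u_1}(\xi\ominus t_j)$ we find
\[
G_1G_1=(t_2\ominus t_1)G_1+\frac{u_2}{u_1}G_2,\qquad G_1G_2=(t_3\ominus t_1)G_2+\frac{u_3}{u_1}q .
\]
These are the products obtained from the transfer matrices in \cite{GK}.
\end{example}

\subsection{Special Schubert classes and Mihalcea's presentation}\label{sec:special}

\begin{proposition}\label{prop:special}
We have $e_r=G_{(1^r)}$, $\Phi(e_r)=[X_{(1^r)}]$ and $\Phi(h_r)=[X_{(r)}]$.
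\end{proposition}

\begin{proof}
By \eqref{eh} we have $e_n=e(\ominus t_1)$, and this is $G_{(1^n)}$ by the computation which gave \eqref{top}. Likewise $h_k=h(t_N)$, whose image is $[X(L_N)]=[X_{(k)}]$. By Lemma \ref{lem:pi} and Proposition \ref{prop:giambelli} it suffices to show that, for $r\ge2$,
\[
e_{r-1}=\pi_{n+1-r}\,e_r,\qquad h_{r-1}=\pi_{n+r-1}\,h_r .
\]

Let $j=n+1-r$. In \eqref{collected}, $s_j$ fixes $e(x)$, $(x|t)^n$ and all basis polynomials except those multiplying $e_r$ and $e_{r-1}$, and it preserves the span of these two. So it fixes the sum of these two terms, and hence the polynomial
\[
\ell(x)=u_je_r+u_{j+1}e_{r-1}(x\oplus t_j).
\]
The resulting equation $s_j(\ell(\ominus t_j))=\ell(\ominus t_{j+1})$ is \eqref{pi} for $f=e_r$ and $g=e_{r-1}$. In the same way, for $j=n+r-1$ the polynomial $\ell(x)=u_{j+1}^{-1}h_r+u_j^{-1}h_{r-1}(x\ominus t_{j+1})$ is fixed by $s_j$. The equation $s_j(\ell(t_{j+1}))=\ell(t_j)$ is \eqref{pi} for $f=h_r$ and $g=h_{r-1}$.
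\end{proof}

The generators in the two presentations of \cite[Thm 1.1]{Mihalcea} are the classes $[X_{(r)}]$ and $[X_{(1^r)}]$. So the isomorphism (i) sends $h_r$ and $e_r$ to the generators of the same name, and the proof of Theorem \ref{thm:main} is complete.

\begin{remark}
Mihalcea's relations can also be read off directly. Let $\beta=0$, $a(x)=\prod_{i=1}^n(x-\xi_i)$ and $P(x)=\prod_{j=1}^N(x-t_j)$. Then \eqref{rel} becomes $a(x)h(x)=P(x)+(-1)^nq$. Eliminating the $h_r$ leaves the condition that $a$ divides $P+(-1)^nq$. Equivalently, the coefficient of $x^{-1}$ in the expansion of $x^s(P+(-1)^nq)/a$ at infinity vanishes for $0\le s<n$. Put $t_j=0$ for $j>N$. Expanding \eqref{G} along its first row shows that the coefficient of $x^{-1}$ in $x^sP/a$ is the factorial Schur function $G_{(k+1+s)}$. So the relations are
\[
G_{(k+1)}=\dots=G_{(N-1)}=0,\qquad G_{(N)}+(-1)^nq=0,
\]
which are those of \cite[Thm 1.1(b)]{Mihalcea}.
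\end{remark}

\end{document}
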